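# A short proof of the tight-binding approximation for the nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sacchetti proved that first-band solutions of the one-dimensional cubic Schrödinger equation with a deep periodic potential follow the discrete nonlinear Schrödinger equation. We give a short, self-contained proof with a stronger error bound. The proof needs no decay estimate for the basis of the band and no expansion of the cubic term, and it applies Gronwall's inequality once. All the tunnelling estimates it uses are proved here.

## 1. Introduction

### 1.1 The two equations

Let $V\ge0$ be smooth and $a$-periodic, with $V^{-1}(0)=a\mathbb Z$ and $V''(0)>0$. Let $W$ be real and bounded, and let $F,\eta\in\mathbb R$. For small $h>0$ consider

$$
ih\,\partial_\tau\psi=H\psi+FW\psi+\eta|\psi|^2\psi,\qquad H=-h^2\partial_x^2+V. \tag{1}
$$

Let $P$ be the spectral projection onto the first band of $H$, and put

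$$
d(x)=\Big|\int_0^x\sqrt V\,\Big|,\qquad S_0=d(a).
$$

We use the same lattice model as [S], whose ingredients are defined in [Ca, FS]. Fix a smooth function $\theta\ge0$ with $\theta(0)>0$ and small support. It suffices that $d<S_0/2$ on $\operatorname{supp}\theta$. The potential

$$
Q=\sum_{m\ne0}\theta(\cdot-ma)
$$

fills every well except the one at $0$, and $S_*:=\min_{\operatorname{supp}Q}d$ lies in $(S_0/2,S_0)$.

Let $\varphi>0$ be the normalized ground state of $H+Q$, let $\Lambda$ be its eigenvalue, and put $\varphi_n=\varphi(\cdot-na)$. Define maps from $\ell^2(\mathbb Z)$ to $L^2(\mathbb R)$ by

$$
Tg=\sum_n g_n\varphi_n,\qquad U=PT\,(T^*PT)^{-1/2},
$$

and write $Ug=\sum_n g_nu_n$. Lemma 2 shows that these maps are well defined and that the functions $u_n=u_0(\cdot-na)$ form an orthonormal basis of $\operatorname{Ran}P$.

The tight-binding equation is

$$
ih\,\dot g_n=-\beta(g_{n+1}+g_{n-1})+F\xi_ng_n+\eta C_1|g_n|^2g_n, \tag{2}
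$$

where

$$
\beta=\int Q\varphi_0\varphi_1,\qquad \xi_n=\langle u_n,Wu_n\rangle,\qquad C_1=\|u_0\|_{L^4}^4 .
$$

Unmarked norms are $L^2$, $\ell^2$ or operator norms. Inner products are linear in the second argument.

Let $\psi$ and $g$ solve (1) and (2) with $\psi(0)=Ug(0)$ and $\|g(0)\|=1$. Thus $\psi(0)$ is an arbitrary unit vector in the first band. Set

$$
E(\tau)=\Big\|\psi(\tau)-e^{-i\Lambda\tau/h}\sum_n g_n(\tau)u_n\Big\|,\qquad
\lambda=\frac{|F|}{h}+\frac{|\eta|}{h^{3/2}} .
$$

We write $X\lesssim Y$ or $X=O(Y)$ for bounds that hold for small $h$, with constants independent of $h,F,\eta,\tau$, the initial data and lattice indices.

### 1.2 Previous results

Bambusi and Sacchetti [BS] treated finitely many wells. Pelinovsky and Schneider [PS] justified the lattice equation in the energy norm for a piecewise constant periodic potential, with $W=0$ and $\ell^1$ data.

For the present class of potentials, the best result and the only proof I know are Sacchetti's [S, Theorem 4]. Put $\mu=\max(\lambda,\beta/h)$. After its auxiliary constants are substituted, that theorem says the following. If $F,\eta=O(h^2)$ and $0<\rho<S_0$, then for some $\zeta>0$ and all $\tau\ge0$,

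$$
\begin{aligned}
E(\tau)\lesssim{}&\lambda(1+\mu\tau)e^{C\lambda\tau}
+\frac\tau h\Big(e^{-(S_0+\zeta)/h}+\lambda e^{-(S_0-\rho)/h}\Big)e^{C\mu\tau}\\
&+\Big(\mu\,(e^{C\lambda\tau}-1)+\lambda\mu\tau\, e^{C\lambda\tau}\Big)e^{C\mu\tau}.
\end{aligned}\tag{3}
$$

The proof in [S] goes through ten lemmas and three auxiliary theorems. It also imports from [Ca, FS, S2] the exponential localization of the $u_n$ and the estimates on the matrix of $H$ in this basis.

Two points in the statement of [S] need comment.

- The phase is printed there as $e^{+i\Lambda\tau/h}$. The case $F=\eta=0$ shows that the sign is a misprint.
- The condition $V''(0)>0$ is used there without being listed. It is the standing hypothesis of [FS], and it is forced by the bound $\inf\operatorname{spec}H\gtrsim h$ in [S, §2.1]. Indeed, if $V''(0)=0$ then $V=O(x^4)$, and a trial function of width $h^{1/3}$ gives $\inf\operatorname{spec}H\lesssim h^{4/3}$.

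### 1.3 What is new

Fix any $\sigma\in(S_0/2,S_*)$ and put $\delta=e^{-\sigma/h}$.

**Theorem.** *There are $C,h_0>0$, depending only on $V,\theta,\sigma$ and $\|W\|_\infty$, such that for all $0<h<h_0$, all real $F,\eta$ and all $\tau\ge0$,*

$$
E(\tau)\le C\,(\lambda+\delta^2\tau)\,e^{C\lambda\tau}. \tag{4}
$$

Take $\zeta=2\sigma-S_0>0$, so that $\delta^2=e^{-(S_0+\zeta)/h}$. Since $\lambda\le\mu$, the right side of (4) is dominated by the first line of (3), for every $\rho$. So the Theorem contains [S, Theorem 4]. It also removes the remaining terms of (3) and lowers the growth rate from $\mu$ to $\lambda$.

**Corollary.** *Fix $M>0$.*

*(a) If $|F|+|\eta|\le Mh^2$, then $E(\tau)\lesssim h^{1/2}$ for $0\le\tau\le Mh^{-1/2}$.*

*(b) If $|F|+C_1|\eta|\le M\beta$ and $0<\zeta<2\sigma-S_0$, then $E(\tau)\lesssim e^{-\zeta/h}$ for $0\le\tau\le Mh/\beta$. On this interval the error is also exponentially small in $H^1(\mathbb R)$.*

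This contains Corollaries 1 and 2 of [S]. The $H^1$ statement is anticipated, without proof, in [S, Remark 3].

The simplification comes from two observations.

1. The functions $u_n$ never need to be localized. The operator-norm bound $U=T+O(\delta)$ is enough, and it follows from the spectral gap and the decay of the single function $\varphi$.
2. The $\varphi_n$ are positive. A pointwise Lipschitz bound therefore controls all interactions between different sites, from both $W$ and the cubic term, by the Gram matrix $T^*T-1$.

The other ideas are classical. Lemma 1 is Agmon's estimate [A]. Projecting and orthonormalizing single-well states goes back to [HS, Ca]. Energy conservation is used as in [S]. Adding a corrector before applying Gronwall's inequality is the method of [KSM, PS].

### 1.4 Standard facts used

We quote three textbook facts. None of them involves tunnelling or compares (1) with (2).

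**(F1) Harmonic approximation** [Si, He]. Let $\nu=\sqrt{V''(0)/2}$. Then $\Lambda=\nu h+o(h)$. Both edges of the first band of $H$ equal $\nu h+o(h)$, and the second band starts at $3\nu h+o(h)$. (These three edges are the lowest three eigenvalues of $H$ on the circle $\mathbb R/2a\mathbb Z$.)

**(F2) Floquet theory** [RS, §XIII.16]. The space $\operatorname{Ran}P$ is unitarily equivalent to $L^2(\mathbb R/2\pi\mathbb Z)$, with translation by $a$ acting as multiplication by $e^{ik}$.

**(F3) Well-posedness** [Cz]. For $H^1$ data, (1) has a unique solution in $C(\mathbb R;H^1)$. It conserves $\|\psi\|$ and the energy

$$
\mathcal E=\langle\psi,H\psi\rangle+F\langle\psi,W\psi\rangle+\tfrac\eta2\|\psi\|_{L^4}^4 .
$$

Equation (2) is a locally Lipschitz ODE in $\ell^2$ that conserves $\|g\|$, so its solutions are also global.

## 2. The linear problem

Define

$$
A=\frac{H-\Lambda}{h},\qquad (Bg)_n=-\frac\beta h\,(g_{n+1}+g_{n-1}).
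$$

Let $K$ be the inverse of $A$ on $\operatorname{Ran}(1-P)$, extended by zero on $\operatorname{Ran}P$. By (F1), $0<\Lambda\lesssim h$ and $\|K\|\lesssim1$.

**Lemma 1.** *Fix $0<\kappa<1$. There is $L>0$ such that, with $J=[-L\sqrt h,L\sqrt h]$,*

$$
1\le\|e^{\kappa d/h}\varphi\|\lesssim\|\varphi\|_{L^2(J)}\le1 .
$$

*Proof.* Only the middle inequality needs proof. Let $\Phi=\min(\kappa d,N)$ and $v=e^{\Phi/h}\varphi$. Multiply $(H+Q-\Lambda)\varphi=0$ by $e^{2\Phi/h}\varphi$ and integrate by parts:

$$
\int(V+Q-\Phi'^2-\Lambda)\,v^2=-h^2\|v'\|^2\le0 .
$$

We have $V+Q-\Phi'^2\ge(1-\kappa^2)V+Q\gtrsim\min(x^2,1)$. So for a large fixed $L$, the bracket is at least $h$ outside $J$. It is at least $-\Lambda$ on $J$. Hence $\|v\|\lesssim\|v\|_{L^2(J)}$, uniformly in $N$.

On $J$ we have $d\lesssim h$, so $v\lesssim\varphi$ there. Now let $N\to\infty$. ∎

**Lemma 2.** *The map $U$ is unitary from $\ell^2$ onto $\operatorname{Ran}P$, and it intertwines the shift with translation by $a$. In operator norm, $AT$, $AU$ and $B$ are $O(\delta)$, and*

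$$
T^*T=1+O(\delta),\qquad U=T+O(\delta),\qquad AU=UB+O(\delta^2).
$$

*Proof.* Choose $\kappa<1$ with $\kappa S_*>\sigma$. We have $d(x)+d(x-na)\ge|n|S_0$ everywhere, and $d\ge S_*$ on $\operatorname{supp}Q$. Lemma 1 therefore gives

$$
h^{-2}\langle\varphi_0,\varphi_n\rangle\lesssim\delta^{|n|}\quad(n\ne0),\qquad h^{-2}\int Q\varphi^2\lesssim\delta^2 .
$$

The factors $h^{-2}$ are absorbed because $\kappa S_0>\kappa S_*>\sigma$.

Now $A\varphi_n=-h^{-1}Q(\cdot-na)\varphi_n$, where $Q$ is bounded and $\varphi_n>0$. With $j=|m-n|$, we obtain the following matrix entries.

| | $j=0$ | $j=1$ | $j\ge2$ |
|---|---|---|---|
| $\langle\varphi_m,\varphi_n\rangle$ | $1$ | $O(\delta)$ | $O(\delta^j)$ |
| $\langle\varphi_m,A\varphi_n\rangle$ | $O(\delta^2)$ | $-\beta/h=O(\delta)$ | $O(\delta^j)$ |
| $\langle A\varphi_m,A\varphi_n\rangle$ | $O(\delta^2)$ | $O(\delta^2)$ | $O(\delta^j)$ |

In the last row, the case $j=1$ follows from $j=0$ by Cauchy–Schwarz.

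These are convolution matrices, so the norm of each is at most the $\ell^1$ norm of a row. Since $A$ is closed, it follows that $T$ and $AT$ are bounded on $\ell^2$, with

$$
T^*T=1+O(\delta),\qquad T^*AT=B+O(\delta^2),\qquad B=O(\delta),\qquad AT=O(\delta).
$$

The spectral gap gives $(1-P)T=KAT=O(\delta)$. Hence $G:=T^*PT=1+O(\delta)$. So $U=PTG^{-1/2}$ is a well-defined isometry, and $U=T+O(\delta)$.

Like $PT$, the map $U$ intertwines the shift with translation by $a$. By Fourier series and (F2), it becomes an isometry of $L^2(\mathbb R/2\pi\mathbb Z)$ that commutes with $e^{ik}$. Such an isometry is multiplication by a function of modulus one, so it is onto. Thus $UU^*=P$.

Finally, $AU=P(AT)G^{-1/2}=O(\delta)$, and

$$
AU=U\,U^*(AT)G^{-1/2}=U\big(T^*AT+O(\delta^2)\big)=UB+O(\delta^2).\qquad∎
$$

## 3. Proof of the Theorem

Since $E\le2$, we may assume $\lambda\le1$. Put

$$
\Psi=e^{i\Lambda\tau/h}\psi,\qquad f(v)=h^{-1}\big(FWv+\eta|v|^2v\big),\qquad D(g)_n=\langle u_n,f(g_nu_n)\rangle .
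$$

Equations (1) and (2) become

$$
i\dot\Psi=A\Psi+f(\Psi),\qquad i\dot g=Bg+D(g).
$$

### Step 1. The nonlinearity is Lipschitz

Since $V\ge0$, every $v\in H^1$ satisfies

$$
\|v\|_\infty^2\le\|v\|\,\|v'\|\le h^{-1}\|v\|\,\langle v,Hv\rangle^{1/2}. \tag{5}
$$

By Lemma 2 and $H=hA+\Lambda$, both $HT$ and $HU$ are $O(h)$. So (5) gives

$$
\|Tg\|_\infty+\|Ug\|_\infty\lesssim h^{-1/4}\qquad\text{whenever }\|g\|\le1 .
$$

The same bound holds for $\Psi$. To see this, let $y=h^{-1}\langle\Psi,H\Psi\rangle$. By (5), $\|\Psi\|_{L^4}^4\le\|\Psi\|_\infty^2\le h^{-1/2}\sqrt y$. Therefore

$$
\mathcal E/h=y+O\big(\lambda(1+\sqrt y)\big). \tag{6}
$$

The energy is constant and $y(0)\lesssim1$, so $y\lesssim1+\sqrt y$ at all times. Hence $y\lesssim1$ and $\|\Psi\|_\infty\lesssim h^{-1/4}$.

For any two functions $v_1,v_2$ with supremum norm $O(h^{-1/4})$, the definition of $\lambda$ gives the pointwise bound

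$$
|f(v_1)-f(v_2)|\lesssim\lambda\,|v_1-v_2| . \tag{7}
$$

This applies to every argument of $f$ below. Note also that $f(0)=0$.

### Step 2. Different sites barely interact

We claim that, for $\|g\|\le1$,

$$
\|U^*f(Ug)-D(g)\|\lesssim\lambda\delta . \tag{8}
$$

The $n$-th component of the vector on the left is

$$
\langle u_n,f(Ug)\rangle-\langle u_n,f(g_nu_n)\rangle .
$$

Replace $U$ by $T$ and $u_n$ by $\varphi_n$. By (7) and $U=T+O(\delta)$, the first term changes by $O(\lambda\delta)$ in $\ell^2$. The second changes by $O(\lambda\delta|g_n|)$ for each $n$, hence also by $O(\lambda\delta)$ in $\ell^2$.

For the expression that remains, (7) and the positivity of the $\varphi_m$ give

$$
\big|\langle\varphi_n,\,f(Tg)-f(g_n\varphi_n)\rangle\big|
\lesssim\lambda\sum_{m\ne n}\langle\varphi_n,\varphi_m\rangle\,|g_m|
=\lambda\,\big((T^*T-1)|g|\big)_n ,
$$

where $|g|=(|g_m|)_m$. By Lemma 2 the right side is $O(\lambda\delta)$ in $\ell^2$. This proves (8).

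### Step 3. Gronwall's inequality

Let $v(\tau)=Ug(\tau)$. By Lemma 2, (8) and $UU^*=P$,

$$
i\dot v=UBg+UD(g)=Av+Pf(v)+r,\qquad\|r\|\lesssim\delta^2+\lambda\delta .
$$

In particular, $\|\dot v\|\lesssim\delta+\lambda$.

To account for the missing term $(1-P)f(v)$, introduce the corrector $w=Kf(v)$. It is $C^1$ in time, because $v\in C^1(\mathbb R;L^2\cap L^\infty)$. By the definition of $K$ and (7),

$$
Aw=(1-P)f(v),\qquad\|w\|\lesssim\lambda,\qquad\|\dot w\|\lesssim\lambda(\delta+\lambda).
$$

Then $z=\Psi-v+w$ satisfies $\|z(0)\|\lesssim\lambda$ and

$$
i\dot z-Az=f(\Psi)-f(v)-r+i\dot w .
$$

By (7) and $2\lambda\delta\le\lambda^2+\delta^2$, the right side has norm $O(\lambda\|z\|+\lambda^2+\delta^2)$. Since $e^{-i\tau A}$ is unitary, Duhamel's formula gives

$$
\|z(\tau)\|\lesssim\lambda+(\lambda^2+\delta^2)\tau+\lambda\int_0^\tau\|z(s)\|\,ds .
$$

By Gronwall's inequality,

$$
E(\tau)\le\|z\|+\|w\|\lesssim\big(\lambda(1+\lambda\tau)+\delta^2\tau\big)e^{C\lambda\tau}.
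$$

Since $1+\lambda\tau\le e^{\lambda\tau}$, this is (4) with a larger $C$. ∎

## 4. Proof of the Corollary

In case (a), $\lambda\lesssim h^{1/2}$ and $\lambda\tau\lesssim1$, while $\delta^2\tau$ is exponentially small. So (4) gives the claim.

Case (b) is phrased in terms of $C_1$ and $\beta$, so it needs lower bounds for them. These bounds are known [FS]. We include a direct proof.

**Lemma 3.** *We have $C_1\gtrsim h^{-1/2}$, and $\beta\gtrsim e^{-(S_0+\rho)/h}$ for every fixed $\rho>0$.*

*Proof.* Lemmas 1 and 2 give $\|u_0\|_{L^2(J)}\gtrsim1$. By Cauchy–Schwarz, $\|u_0\|_{L^2(J)}^4\le|J|\,C_1$. This proves the first bound.

For the second, fix a small $\varepsilon>0$ and put

$$
q=\sqrt{V+Q+\varepsilon},\qquad p=-h\varphi'/\varphi .
$$

The eigenvalue equation reads $hp'=p^2-q^2+\varepsilon+\Lambda$. Since $q'$ is bounded, for small $h$ we get $h(p-q)'\ge(p-q)^2$ wherever $p>q$. If $p>q$ at some point, then $p$ blows up at a finite $x$, which is impossible because $\varphi>0$. So $p\le q$, and reflecting $x$ gives $-p\le q$.

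By Lemma 1 and $|J|\to0$, we have $\varphi\ge1$ at some point of $J$. Integrating $|p|\le q$ from that point gives, for small $h$,

$$
\varphi(x)\ge\exp\Big(-\frac1h\Big|\int_0^xq\,\Big|-\frac\varepsilon h\Big).
$$

Let $x_*\in(0,a)$ be the smallest positive point of $\operatorname{supp}Q$. Then $Q=0$ on $[x_*-a,x_*]$. So for $|x-x_*|<\varepsilon$,

$$
\varphi_0(x)\varphi_1(x)\ge\exp\Big(-\frac1h\int_{x-a}^xq-\frac{2\varepsilon}h\Big)\ge e^{-(S_0+C\sqrt\varepsilon)/h},
$$

with $C$ independent of $\varepsilon$. The integral of $Q$ over $|x-x_*|<\varepsilon$ is positive and independent of $h$. Choosing $C\sqrt\varepsilon\le\rho$ proves the bound on $\beta=\int Q\varphi_0\varphi_1$. ∎

In case (b), Lemmas 2 and 3 give $\lambda\lesssim\beta/h\lesssim\delta$, and so $\lambda\tau\lesssim1$. Take $\rho=2\sigma-S_0-\zeta>0$, and note that $\zeta<\sigma$. Then (4) yields

$$
E(\tau)\lesssim\delta+h\delta^2/\beta\lesssim e^{-\zeta/h}.
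$$

It remains to bound the derivative of $\chi=\Psi-Ug$. Since $AU=O(\delta)$, we have $\langle\Psi,A\Psi\rangle=O(\delta)$ at $\tau=0$. By (6) and $\lambda\lesssim\delta$, this holds at all times. Using $AU=O(\delta)$ again gives $\langle\chi,A\chi\rangle=O(\delta)$. Therefore

$$
h\,\|\partial_x\chi\|^2\le h^{-1}\langle\chi,H\chi\rangle
=\langle\chi,A\chi\rangle+\frac\Lambda h\|\chi\|^2\lesssim\delta+E(\tau)^2 ,
$$

so $\|\chi\|_{H^1}$ is exponentially small. ∎

## References

[A] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations*, Princeton University Press, 1982.

[BS] D. Bambusi and A. Sacchetti, Exponential times in the one-dimensional Gross–Pitaevskii equation with multiple well potential, *Comm. Math. Phys.* 275 (2007), 1–36; arXiv:math-ph/0609083.

[Ca] U. Carlsson, An infinite number of wells in the semi-classical limit, *Asymptotic Anal.* 3 (1990), 189–214.

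[Cz] T. Cazenave, *Semilinear Schrödinger Equations*, Courant Lecture Notes 10, AMS, 2003.

[FS] R. Fukuizumi and A. Sacchetti, Stationary states for nonlinear Schrödinger equations with periodic potentials, *J. Stat. Phys.* 156 (2014), 707–738. Preprint version: Derivation of the Bose–Hubbard model in the multiscale limit, arXiv:1208.5867.

[He] B. Helffer, *Semi-Classical Analysis for the Schrödinger Operator and Applications*, Lecture Notes in Mathematics 1336, Springer, 1988.

[HS] B. Helffer and J. Sjöstrand, Multiple wells in the semi-classical limit I, *Comm. Partial Differential Equations* 9 (1984), 337–408.

[KSM] P. Kirrmann, G. Schneider and A. Mielke, The validity of modulation equations for extended systems with cubic nonlinearities, *Proc. Roy. Soc. Edinburgh Sect. A* 122 (1992), 85–91.

[PS] D. Pelinovsky and G. Schneider, Bounds on the tight-binding approximation for the Gross–Pitaevskii equation with a periodic potential, *J. Differential Equations* 248 (2010), 837–849; arXiv:0711.2694.

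[RS] M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV: Analysis of Operators*, Academic Press, 1978.

[S] A. Sacchetti, Derivation of the tight-binding approximation for time-dependent nonlinear Schrödinger equations, *Ann. Henri Poincaré* 21 (2020), 627–648; arXiv:1902.09143. Numbering follows the arXiv version.

[S2] A. Sacchetti, Nonlinear Stark–Wannier equation, *SIAM J. Math. Anal.* 50 (2018); arXiv:1703.07245.

[Si] B. Simon, Semiclassical analysis of low lying eigenvalues I. Non-degenerate minima: asymptotic expansions, *Ann. Inst. H. Poincaré Sect. A* 38 (1983), 295–308.
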